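\documentclass[a4paper,12pt]{article}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Ai}{{\rm Ai}}
\newcommand{\tr}{{\rm tr}}
\numberwithin{equation}{section}

\title{A short proof of the coupled Painlev\'e II formula for the generating function of the Airy point process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Claeys and Doeraene expressed the Fredholm determinant of an Airy kernel with several discontinuities in terms of a solution to a system of coupled Painlev\'e II equations. We give a short proof of their theorem, based on one scalar linear integral equation. Differentiating this equation twice gives a Schr\"odinger equation for its solution, and comparing it with a translate of itself identifies the potential. The argument needs no Riemann-Hilbert problem, Lax pair, resolvent kernel, or first integral. We also show that the behavior at $+\infty$ determines the solution of the system uniquely.
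\end{abstract}

\section{Introduction}

The eigenvalues of a large GUE matrix near the edge of the spectrum are modeled by the Airy point process, the determinantal process on $\R$ with correlation kernel
\begin{equation}\label{eq:Airykernel}
K^{\Ai}(x,y)=\frac{\Ai(x)\Ai'(y)-\Ai'(x)\Ai(y)}{x-y}=\int_0^{+\infty}\Ai(x+r)\Ai(y+r)\,dr.
\end{equation}
Tracy and Widom \cite{TW} found the law of its largest particle in terms of a solution to the Painlev\'e II equation. Joint laws of several particles are encoded in the numbers of particles in several adjacent intervals.

\paragraph{Generating function.}
Fix
\begin{equation}\label{eq:parameters}
+\infty=x_0>x_1>\ldots>x_k>-\infty,\qquad s_1,\ldots,s_k\in[0,1],\qquad s_{k+1}=1.
\end{equation}
Set $c_j=s_{j+1}-s_j$, write $\chi_A$ for the indicator function of $A$, and define the weight
\begin{equation}\label{eq:sigma}
\sigma=\sum_{j=1}^k(1-s_j)\chi_{(x_j,x_{j-1}]}=\sum_{j=1}^k c_j\,\chi_{(x_j,+\infty)}.
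\end{equation}
Thus $0\leq\sigma\leq 1$, and $\sigma$ jumps by $c_j$ at $x_j$. Our object of study is the Fredholm determinant
\begin{equation}\label{eq:F}
F(\vec x;\vec s)=\det\left(1-\chi_{(x_k,+\infty)}K^{\Ai}\sigma\right)_{L^2(\R)}.
\end{equation}
If $n_j$ counts the particles in $(x_j,x_{j-1})$, then $F(\vec x;\vec s)=\mathbb E\left(s_1^{n_1}\cdots s_k^{n_k}\right)$ \cite{Soshnikov}. We will not use this interpretation.

\paragraph{Tracy-Widom formula.}
The purpose of this paper is to give a simple proof of the main result of \cite{CD}, which reads as follows. A choice of the square roots $\sqrt{c_j}$ is fixed throughout.

\begin{theorem}[Claeys and Doeraene]\label{thm:main}
Let $\vec x,\vec s$ be as in \eqref{eq:parameters}, with $s_j\neq s_{j+1}$ for $j=1,\ldots,k$. There exist smooth functions $u_1,\ldots,u_k$ of $\xi\in\R$ which solve the system
\begin{equation}\label{eq:system}
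u_j''=(\xi+x_j)u_j+2u_j\sum_{\ell=1}^k u_\ell^2,\qquad j=1,\ldots,k,
\end{equation}
with the boundary conditions
\begin{equation}\label{eq:boundary}
u_j(\xi)=\sqrt{s_{j+1}-s_j}\,\Ai(\xi+x_j)(1+o(1)),\qquad \xi\to+\infty,
\end{equation}
and for which
\begin{equation}\label{eq:formula}
F(\vec x;\vec s)=\prod_{j=1}^k\exp\left(-\int_0^{+\infty}\xi\,u_j(\xi)^2\,d\xi\right).
\end{equation}
The function $u_j$ is real if $s_{j+1}>s_j$, and purely imaginary if $s_{j+1}<s_j$.
\end{theorem}

\begin{remark}
The solution will be $u_j(\xi)=\sqrt{c_j}\,\psi_\xi(x_j)$, where $\psi_\xi$ is the real function defined by
\begin{equation}\label{eq:inteq}
\psi_\xi(x)=\Ai(\xi+x)+\int_\R K^{\Ai}(\xi+x,\xi+y)\,\psi_\xi(y)\,\sigma(y)\,dy,\qquad x\in\R.
\end{equation}
The computations are the same for every $k$.
\end{remark}

\begin{remark}
Uniqueness of the solution to \eqref{eq:system}--\eqref{eq:boundary} is not proved in \cite{CD}. It is not needed for Theorem \ref{thm:main}, but we include a proof in Section \ref{sec:uniqueness}. It shows that our functions $u_j$ are the ones constructed in \cite{CD}.
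\end{remark}

\paragraph{Earlier proofs.}
Two methods are known to lead to formulas of this kind. The first is based on Riemann-Hilbert (RH) problems. In \cite{CD}, the system \eqref{eq:system} is extracted from the Lax pair of a $2\times2$ RH problem, and \eqref{eq:boundary} from a steepest descent analysis. More general weights $\sigma$ were treated with RH problems in \cite{Bothner,CCR,CGRT}. In \cite{CCR,CGRT}, the result is split into a Schr\"odinger (or Stark) equation and a trace formula for its potential. We use the same splitting, and $\psi_\xi$ is the wave function of \cite{CGRT}.

The second method, which is the closest to ours, is the operator method of Tracy and Widom, presented for $k=1$ in \cite{TW2}. One computes the commutators of the resolvent with multiplication by $x$ and with $d/dx$, the latter involving delta functions. This leads to a first order system for four functions, built from $(1-K)^{-1}\Ai$ and $(1-K)^{-1}\Ai'$, and the system is reduced to Painlev\'e II with the help of a first integral. Amir, Corwin, and Quastel \cite[Section 5.2]{ACQ} adapted the method to a general weight. Their integro-differential Painlev\'e II equation takes the form \eqref{eq:system} when the weight is a step function. Krajenbrink \cite{Krajenbrink} recast the method in terms of a hierarchy of auxiliary functions and conserved quantities.

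\paragraph{Method of proof.}
We work with $\psi_\xi$ and a single scalar function $p(\xi)$, and we shorten the operator method in two places. First, we differentiate \eqref{eq:inteq} twice instead of forming a first order system. The two unknown inner products which appear then add up to $p'$, so that neither $(1-K)^{-1}\Ai'$ nor a first integral is needed. Secondly, we compute $p'$ by comparing \eqref{eq:inteq} with a translate of itself, using only the symmetry of the kernel. This replaces the resolvent kernel, the commutator with $d/dx$, and the delta functions.

The individual tools are classical. Moving the shift into the kernel, so that its derivative has rank one, is standard, see e.g.\ \cite{FS,Krajenbrink}. Applying a differential operator to a linear integral equation and then invoking uniqueness is the principle of the dressing method \cite{ZS}, and was used for Painlev\'e II in \cite{AS}. The comparison of two weights is a version of the two-potential identity of scattering theory; for $k=1$, its infinitesimal form is the equation $u'=-q^2$ of \cite{TW2}. The invertibility argument in Proposition \ref{prop:invertible} is also known, see \cite{CCR,Krajenbrink}. Our contribution is to combine these tools in such a way that nothing else is required.

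\paragraph{Outline.}
In Section \ref{sec:identities}, we will solve \eqref{eq:inteq} and prove three differential identities, which imply \eqref{eq:system}. In Section \ref{sec:asymptotics}, we will let $\xi\to+\infty$ to obtain \eqref{eq:boundary} and \eqref{eq:formula}, and we will prove uniqueness.

\section{Differential identities and linear equation}\label{sec:identities}

Apart from the two expressions in \eqref{eq:Airykernel}, we rely on the following standard facts, see \cite{VS} for (a) and (b), and \cite[Chapter IV]{GK} for (c).
\begin{itemize}
\item[(a)] $\Ai$ is entire, real on $\R$, positive and decreasing on $[0,+\infty)$, and $\Ai''(z)=z\Ai(z)$. Together with its derivatives, it decays faster than any exponential as ${\rm Re}\,z\to+\infty$ with ${\rm Im}\,z$ bounded.
\item[(b)] The map $g\mapsto\int_\R\Ai(\cdot+x)g(x)\,dx$ is an isometry of $L^2(\R)$. (This is Plancherel's theorem, since the Fourier transform $e^{i\omega^3/3}$ of $\Ai$ has modulus $1$.)
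\item[(c)] The determinant $\det(1-K)$ is continuous in trace norm, and it is non-zero if $1-K$ is invertible. If $K_\xi$ is continuously differentiable in trace norm and $1-K_\xi$ is invertible, then the logarithmic derivative of $\det(1-K_\xi)$ equals $-\tr\left((1-K_\xi)^{-1}K_\xi'\right)$.
\end{itemize}

\subsection{Differential identities in terms of an integral equation}

Let $H$ be the real Hilbert space $L^2(\R,\sigma(x)dx)$, with inner product $\langle\cdot,\cdot\rangle$ and norm $\|\cdot\|$, and let
\[
a_\xi(x)=\Ai(\xi+x).
\]
In this section, primes denote derivatives with respect to $\xi$. Since $\sigma$ vanishes to the left of $x_k$, it follows from (a) that $\xi\mapsto a_\xi\in H$ is smooth, that $\|a_\xi\|$ decays faster than any exponential as $\xi\to+\infty$, and that $\xi\mapsto\langle a_\xi,f\rangle$ extends to an entire function for each $f\in H$.

Let $K_\xi$ be the operator on $H$ with kernel $K_\xi(x,y)=K^{\Ai}(\xi+x,\xi+y)$ with respect to $\sigma(y)dy$. By \eqref{eq:Airykernel},
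\begin{equation}\label{eq:K}
K_\xi f=\int_\xi^{+\infty}\langle a_r,f\rangle\,a_r\,dr,\qquad\mbox{and hence}\qquad K_\xi'f=-\langle a_\xi,f\rangle\,a_\xi.
\end{equation}
The integrand is a rank one operator of trace norm $\|a_r\|^2$. Therefore $K_\xi$ is trace class, smooth in $\xi$ in trace norm, and tends to $0$ in trace norm as $\xi\to+\infty$. We set
\[
D(\xi)=\det(1-K_\xi).
\]
Then $D(0)=F(\vec x;\vec s)$, since both are equal to $\det(1-\sqrt\sigma K^{\Ai}\sqrt\sigma)_{L^2(\R)}$.

\begin{proposition}\label{prop:invertible}
The operator $1-K_\xi$ is invertible for every $\xi\in\R$.
\end{proposition}

\begin{proof}
As $K_\xi$ is compact, it is enough to show that $f=K_\xi f$ implies $f=0$. For such $f$, we have by \eqref{eq:K}, (b), and $0\leq\sigma\leq1$,
\[
\|f\|^2=\int_\xi^{+\infty}\langle a_r,f\rangle^2dr\leq\int_\R\langle a_r,f\rangle^2dr=\int_\R\sigma^2f^2\,dx\leq\|f\|^2.
\]
So the entire function $r\mapsto\langle a_r,f\rangle$ vanishes for $r<\xi$, and thus everywhere. Then $f=K_\xi f=0$ by \eqref{eq:K}.
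\end{proof}

In particular, $D$ is continuous, has no zeros, and tends to $1$ at $+\infty$, so it is positive. We define
\begin{equation}\label{eq:psip}
\psi_\xi=(1-K_\xi)^{-1}a_\xi\in H,\qquad p(\xi)=\langle a_\xi,\psi_\xi\rangle,
\end{equation}
which are both smooth in $\xi$. The right hand side of \eqref{eq:inteq}, namely $a_\xi(x)+\langle K_\xi(x,\cdot),\psi_\xi\rangle$, is a smooth real function of $(\xi,x)\in\R^2$, and we use it to define $\psi_\xi(x)$ at every point $x$. Then \eqref{eq:inteq} holds everywhere. The pointwise $\xi$-derivatives of $\psi_\xi(x)$ represent the derivatives in $H$, because a convergent sequence in $H$ has an almost everywhere convergent subsequence.

We need only one estimate. If $r\geq\xi\geq-x$, then $0<a_r(x)\leq a_\xi(x)$ by (a). Hence \eqref{eq:K} and the Cauchy-Schwarz inequality give
\begin{equation}\label{eq:estimate}
|\psi_\xi(x)-\Ai(\xi+x)|\leq\Ai(\xi+x)\,\|\psi_\xi\|\int_\xi^{+\infty}\|a_r\|\,dr\qquad\mbox{for }\xi+x\geq0.
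\end{equation}
For fixed $\xi$, this shows that $\psi_\xi(x)$ decays faster than any exponential as $x\to+\infty$.

\begin{proposition}\label{prop:identities}
For all $\xi\in\R$, we have
\begin{align}
(\log D)'(\xi)&=p(\xi),\label{eq:id1}\\
\psi_\xi''(x_j)&=\left(\xi+x_j-2p'(\xi)\right)\psi_\xi(x_j),\qquad j=1,\ldots,k,\label{eq:id2}\\
p'(\xi)&=-\sum_{j=1}^k c_j\,\psi_\xi(x_j)^2.\label{eq:id3}
\end{align}
\end{proposition}

Before proving these identities, we note that they contain the coupled Painlev\'e II system. Define
\begin{equation}\label{eq:defu}
u_j(\xi)=\sqrt{c_j}\,\psi_\xi(x_j).
\end{equation}
Then \eqref{eq:id3} reads $p'=-\sum_j u_j^2$, and substituting this in \eqref{eq:id2} gives \eqref{eq:system}. Since $\psi_\xi$ is real, $u_j$ is real if $c_j>0$ and purely imaginary if $c_j<0$.

\subsection{Proof of Proposition \ref{prop:identities}}

We fix $\xi$ and write $a,\psi,K$ for $a_\xi,\psi_\xi,K_\xi$.

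\paragraph{Logarithmic derivative.}
By \eqref{eq:K}, the operator $-(1-K)^{-1}K'$ maps $f$ to $\langle a,f\rangle\psi$. Its trace is $\langle a,\psi\rangle=p$, so \eqref{eq:id1} follows from (c).

\paragraph{Linear equation.}
We differentiate $(1-K)\psi=a$ twice. By \eqref{eq:K}, the first differentiation gives $(1-K)\psi'=a'-pa$, and the second one gives
\begin{equation}\label{eq:twice}
(1-K)\psi''=a''-pa'-\left(p'+\langle a,\psi'\rangle\right)a.
\end{equation}
Next, we multiply $(1-K)\psi=a$ by the function $w(x)=\xi+x$. We have $w\psi\in H$ by \eqref{eq:estimate}, $wa=a''$ by (a), and $(w(x)-w(y))K(x,y)=a(x)a'(y)-a'(x)a(y)$ by \eqref{eq:Airykernel}. Therefore
\begin{equation}\label{eq:multiplied}
(1-K)(w\psi)=a''-pa'+\langle a',\psi\rangle a.
\end{equation}
Subtracting \eqref{eq:multiplied} from \eqref{eq:twice} and using $\langle a,\psi'\rangle+\langle a',\psi\rangle=p'$, we find
\[
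(1-K)(\psi''-w\psi)=-2p'a=(1-K)(-2p'\psi).
\]
By Proposition \ref{prop:invertible}, $\psi''=(w-2p')\psi$ in $H$. Both sides are continuous in $x$, so they agree at every point of the support of $\sigma$. Each $x_j$ is such a point, since $\sigma$ has a non-zero jump there. This proves \eqref{eq:id2}.

\paragraph{Trace formula.}
For $h>0$, let $\widetilde\sigma(x)=\sigma(x-h)$ and $\widetilde\psi(x)=\psi_{\xi+h}(x-h)$. Translating $x$ and $y$ by $h$ in \eqref{eq:inteq} and \eqref{eq:psip}, we see that replacing $\xi$ by $\xi+h$ amounts to replacing $\sigma$ by $\widetilde\sigma$, with the same $a$ and the same kernel:
\begin{align*}
\psi(x)&=a(x)+\int_\R K(x,y)\psi(y)\sigma(y)\,dy,& p(\xi)&=\int_\R a\,\psi\,\sigma\,dx,\\
\widetilde\psi(x)&=a(x)+\int_\R K(x,y)\widetilde\psi(y)\widetilde\sigma(y)\,dy,& p(\xi+h)&=\int_\R a\,\widetilde\psi\,\widetilde\sigma\,dx.
\end{align*}
We integrate the equation for $\psi$ against $\widetilde\psi\widetilde\sigma$ and the equation for $\widetilde\psi$ against $\psi\sigma$. The two double integrals converge absolutely, by \eqref{eq:estimate} and because $K(x,y)$ is bounded on $[x_k,+\infty)^2$. They are equal because $K(x,y)=K(y,x)$. Subtracting and using \eqref{eq:sigma}, we are left with
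\[
p(\xi+h)-p(\xi)=\int_\R(\widetilde\sigma-\sigma)\,\psi\,\widetilde\psi\,dx=-\sum_{j=1}^k c_j\int_{x_j}^{x_j+h}\psi_\xi(x)\,\psi_{\xi+h}(x-h)\,dx.
\]
Since $\psi_\xi(x)$ is continuous in $(\xi,x)$, dividing by $h$ and letting $h\to0$ gives \eqref{eq:id3}. \qed

\section{Asymptotic analysis as $\xi\to+\infty$}\label{sec:asymptotics}

\subsection{Proof of \eqref{eq:boundary} and \eqref{eq:formula}}

As $\xi\to+\infty$, we have $K_\xi\to0$ and $\|a_\xi\|\to0$. Hence $\|\psi_\xi\|\to0$ and $p(\xi)\to0$ by \eqref{eq:psip}. The estimate \eqref{eq:estimate} at $x=x_j$ now gives $\psi_\xi(x_j)=\Ai(\xi+x_j)(1+o(1))$, which is \eqref{eq:boundary}.

Since $\log D$ and $p$ vanish at $+\infty$, we can integrate \eqref{eq:id1} and \eqref{eq:id3} to obtain
\[
\log F(\vec x;\vec s)=-\int_0^{+\infty}p(r)\,dr=-\int_0^{+\infty}\int_r^{+\infty}\sum_{j=1}^k u_j(\xi)^2\,d\xi\,dr=-\sum_{j=1}^k\int_0^{+\infty}\xi\,u_j(\xi)^2\,d\xi,
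\]
where the integrals converge absolutely by \eqref{eq:boundary}. This is \eqref{eq:formula}, and the proof of Theorem \ref{thm:main} is complete. \qed

\subsection{Uniqueness of the solution}\label{sec:uniqueness}

\begin{proposition}
Under the assumptions of Theorem \ref{thm:main}, \eqref{eq:defu} is the only solution of \eqref{eq:system} which satisfies \eqref{eq:boundary}.
\end{proposition}

\begin{proof}
We use the usual Volterra argument. Let $A_j(\xi)=\Ai(\xi+x_j)$, which is positive and decreasing for $\xi\geq-x_k$. On this half-line, write a solution of \eqref{eq:system}--\eqref{eq:boundary} as $u_j=\sqrt{c_j}A_jf_j$. Then $f_j\to1$ at $+\infty$, and
\[
(A_j^2f_j')'=A_j^2N_j(\vec f\,),\qquad N_j(\vec f\,)=2f_j\sum_{\ell=1}^k c_\ell A_\ell^2f_\ell^2.
\]
The right hand side is integrable at $+\infty$, so $A_j^2f_j'$ has a limit. This limit is $0$, since otherwise $f_j$ would be unbounded. Integrating twice, we get
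\[
f_j(\xi)=1+\int_\xi^{+\infty}\int_r^{+\infty}\frac{A_j(t)^2}{A_j(r)^2}\,N_j(\vec f\,)(t)\,dt\,dr,
\]
where the ratio is at most $1$. Let $\vec g$ correspond to a second solution. Take $T\geq-x_k$ so large that $|f_j|,|g_j|\leq2$ on $[T,+\infty)$ for all $j$, and set $m=\max_j\sup_{\xi\geq T}|f_j-g_j|$. Then $|f_jf_\ell^2-g_jg_\ell^2|\leq12m$ on $[T,+\infty)$, and therefore
\[
m\leq24\,m\int_T^{+\infty}(t-T)\sum_{\ell=1}^k|c_\ell|A_\ell(t)^2\,dt.
\]
For large $T$, this forces $m=0$. The two solutions thus agree on a half-line, and hence everywhere by uniqueness for the initial value problem.
\end{proof}

\end{document}
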